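\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ssm}{\smallsetminus}

\title[Barrett--Johnson inequalities by induction]
{An inductive proof of the Barrett--Johnson inequalities
for totally nonnegative matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a matrix $A$ and a partition $\lambda$ of its order, average the
products of principal minors of $A$ over all set partitions with block
sizes $\lambda$. Barrett and Johnson showed for positive semidefinite $A$
that this average weakly decreases as $\lambda$ rises in the majorization
order. Skandera and Soskin proved the same for totally nonnegative $A$,
using Temperley--Lieb immanants. We derive their theorem from the
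definition of total nonnegativity by a short induction. The proof uses no
immanants, planar networks or factorization theorems. Apart from basic
linear algebra, it needs only the three-term Pl\"ucker relation.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $A=(a_{i,j})$ be an $n\times n$ matrix. For subsets $I,J$ of
$[n]=\{1,\dotsc,n\}$, write $A_{I,J}$ for the submatrix in rows $I$ and
columns $J$, and write $I^c=[n]\ssm I$. The empty matrix has
determinant $1$. A real matrix is \emph{totally nonnegative} (TNN) if
$\det(A_{I,J})\geq0$ whenever $|I|=|J|$.

TNN matrices share many inequalities with positive semidefinite matrices.
One of these is Fischer's inequality
\[
\det(A)\leq\det(A_{I,I})\det(A_{I^c,I^c}),
\]
whose TNN case is due to Fan (see \cite{Carlson}). Barrett and
Johnson~\cite{BJ} compared averages of such products. For a sequence
$\lambda=(\lambda_1,\dotsc,\lambda_r)$ of nonnegative integers with sum
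$n$, define
\begin{equation}\label{eq:Pi}
\Pi_\lambda(A)=\lambda_1!\cdots\lambda_r!\sum_{(I_1,\dotsc,I_r)}
\det(A_{I_1,I_1})\cdots\det(A_{I_r,I_r}),
\end{equation}
where $I_1,\dotsc,I_r$ are disjoint subsets of $[n]$ with
$|I_k|=\lambda_k$. For partitions $\lambda,\mu$ of $n$, padded with zeros
to a common length, write $\lambda\preceq\mu$ if
$\lambda_1+\dots+\lambda_k\leq\mu_1+\dots+\mu_k$ for every $k$. The
\emph{Barrett--Johnson inequalities} are
\begin{equation}\label{eq:bj}
\Pi_\lambda(A)\geq\Pi_\mu(A)\qquad\text{whenever }\lambda\preceq\mu.
\end{equation}
They were proved in \cite{BJ} for real positive semidefinite matrices.
Borcea and Br\"and\'en~\cite{BB} treated the Hermitian case with stable
polynomials, and Skandera and Soskin~\cite{SS} proved \eqref{eq:bj} for
TNN matrices.

Skandera and Soskin reduce to partitions with two parts, and settle that
case in two ways. One quotes the nonnegativity of the Temperley--Lieb
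immanants of Rhoades and Skandera~\cite{RS}. The other uses the
nonnegativity of two-column monomial immanants \cite{CSS}, \cite{CHSS}.
Later work offers other routes to the two-part case. Danilov, Karzanov
and Koshevoy~\cite{DKK} characterize quadratic inequalities in minors by
means of double flows, and Pylyavskyy~\cite{Pyl} studies monomial
immanants by superposing dimer covers of a cylinder. Each of these routes
rests on the theorem that every TNN matrix is the path matrix of a planar
network (see \cite{Brenti}), on Lindstr\"om's lemma~\cite{Lind}, and on an
analysis of the ways to color superposed families of paths or dimers.

We give a proof that needs none of these three steps. We encode $A$ as a
list of $2n$ vectors, and subtract from one vector as large a multiple of
the next as nonnegativity allows. The generating function for products of
complementary minors then loses a term of the same form, in one dimension
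less, and induction finishes the argument.

Several ingredients have earlier sources. The subtraction is a form of
Whitney's reduction~\cite{Whitney}, known for Grassmannians as removing a
bridge (see \cite{Lam}). Fallat and Vishwakarma~\cite{FV} also study
inequalities through their behavior under elementary row operations.
Noncrossing matchings were linked to products of two minors in \cite{RS},
and the rule by which we shorten a matching is that of Kauffman's
diagrams~\cite{Kauffman}. The expansion \eqref{eq:gamma} below is
equivalent to the two-column result of \cite{CSS}, and the passage from
it to \eqref{eq:bj} follows the outline of \cite{SS}. Our contribution is
the induction that proves this expansion directly. No result of the
papers just cited is assumed.

In Section~\ref{s:config} we pass from matrices to lists of vectors and
prove a recurrence for products of complementary minors. In
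Section~\ref{s:match} we sum the recurrence over the sign vectors
belonging to a noncrossing matching. In Section~\ref{s:main} we deduce
\eqref{eq:bj} for all TNN matrices.

\section{Vector configurations and their minors}\label{s:config}

A \emph{configuration} in $\R^n$ is a list $v=(v_1,\dotsc,v_{2n})$ of
$2n$ row vectors. For an $n$-element set $S\subseteq[2n]$, the
\emph{minor} $\Delta_S=\Delta_S(v)$ is the determinant whose rows are the
$v_j$ with $j\in S$, in increasing order of $j$. Call $v$
\emph{nonnegative} if every $\Delta_S\geq0$. We abbreviate
$K\cup\{a\}$ to $Ka$ and $K\cup\{a,b\}$ to $Kab$. The three-term
Pl\"ucker relation says that if $|K|=n-2$ and $a<b<c<d$ lie outside $K$,
then
\begin{equation}\label{eq:plucker}
\Delta_{Kac}\Delta_{Kbd}
=\Delta_{Kab}\Delta_{Kcd}+\Delta_{Kad}\Delta_{Kbc}.
\end{equation}

A matrix $A$ gives a configuration in a standard way. For $j\in[n]$, let
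$v_j$ be row $j$ of $A$, and let $v_{2n+1-j}=(-1)^{n-j}e_j$, where $e_j$
is the $j$th unit vector. Every $n$-element subset of $[2n]$ has the form
$S=I\cup\{2n+1-j \mid j\in J^c\}$ with $I,J\subseteq[n]$ and $|I|=|J|$.
Expanding repeatedly along the last row, each time with sign $+1$, we get
\begin{equation}\label{eq:dict}
\Delta_S(v)=\det(A_{I,J}).
\end{equation}
Thus the configuration of a TNN matrix is nonnegative.

A \emph{sign vector} is a sequence $x\in\{1,-1\}^{2n}$ with sum $0$.
If $S$ is the set of positions of its positive entries, put
\[
D_x(v)=\Delta_S(v)\,\Delta_{[2n]\ssm S}(v).
\]
Call $v$ \emph{degenerate} if $D_x(v)=0$ for all $x$.

\begin{lem}\label{l:subtract}
Let $v$ be nonnegative and nondegenerate. There are an index $i<2n$ and a
number $\theta>0$ such that replacing $v_i$ by $v_i-\theta v_{i+1}$ gives
a nonnegative configuration $v'$ with fewer nonzero minors than $v$.
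\end{lem}

\begin{proof}
The vectors split into two bases of $\R^n$, so none is zero and any
$2n-1$ of them span. Take the largest $i$ for which $v_1,\dotsc,v_i$ are
independent, and put $j=i+1$. Let $\mathcal T$ consist of the
$(n-1)$-element sets $T\subseteq[2n]\ssm\{i,j\}$ with $\Delta_{Tj}>0$.
It is nonempty, since $v_j$ extends to a basis without using $v_i$.

We claim that $\Delta_{Ti}>0$ for each $T\in\mathcal T$. Otherwise the
hyperplane $U$ spanned by the vectors indexed by $T$ contains $v_i$ but
not $v_j$. Since $v_j$ is in the span of $v_1,\dotsc,v_i$, we have
$v_a\notin U$ for some $a<i$. Since $v_i$ is not in the span of
$v_1,\dotsc,v_{i-1}$, its expansion in the vectors indexed by $T$
involves some $v_b$ with $b>j$. Put $K=T\ssm\{b\}$. Then $Ki$ also
indexes a basis of $U$, so $\Delta_{Kai}>0$. Applying
\eqref{eq:plucker} to $a<i<j<b$ gives the contradiction
\[
0=\Delta_{Kaj}\Delta_{Ti}
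=\Delta_{Kai}\Delta_{Tj}+\Delta_{Kab}\Delta_{Kij}>0.
\]

Hence $\theta=\min_{T\in\mathcal T}\Delta_{Ti}/\Delta_{Tj}$ is positive.
The replacement changes only minors that contain $i$ and not $j$, and
for these
\begin{equation}\label{eq:change}
\Delta_{Ti}(v')=\Delta_{Ti}(v)-\theta\Delta_{Tj}(v).
\end{equation}
So no minor increases, none becomes negative, and at least one positive
minor becomes zero.
\end{proof}

\begin{prop}\label{p:rec}
Let $n\geq2$ and let $v,i,\theta,v'$ be as in Lemma~\ref{l:subtract}.
There is a nonnegative configuration $\bar v$ in $\R^{n-1}$ such that for
every sign vector $x$ we have
\begin{equation}\label{eq:rec}
D_x(v)=D_x(v')+
\begin{cases}
\theta D_{\bar x}(\bar v)&\text{if }x_i=-x_{i+1},\\
0&\text{if }x_i=x_{i+1},
\end{cases}
\end{equation}
where $\bar x$ is $x$ with the entries $x_i,x_{i+1}$ deleted.
\end{prop}

\begin{proof}
Put $j=i+1$. Multiplying all vectors by a matrix of determinant $1$
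changes no minor, so we may assume that $v_j=e_1$. To form $\bar v$,
delete $v_i$ and $v_j$, remove the first coordinate of the other
vectors, and negate those with index less than $i$. Keeping the old
indices, we find by expansion along the row $v_j$ that
$\Delta_T(\bar v)=\Delta_{Tj}(v)\geq0$.

If $x_i=x_j$, neither factor of $D_x$ changes from $v$ to $v'$.
Otherwise $D_x=\Delta_{Ti}\Delta_{T'j}$, where $T$ and $T'$ partition
$[2n]\ssm\{i,j\}$. By \eqref{eq:change},
\[
D_x(v)-D_x(v')=\theta\Delta_{Tj}(v)\Delta_{T'j}(v)
=\theta D_{\bar x}(\bar v).\qedhere
\]
\end{proof}

\section{Noncrossing matchings and sign vectors}\label{s:match}

A \emph{noncrossing matching} of $[2n]$ is a partition $\sigma$ of $[2n]$
into pairs, called \emph{arcs}, with no two arcs $\{a,c\}$, $\{b,d\}$
satisfying $a<b<c<d$. Let $X(\sigma)$ be the set of sign vectors with
$x_a=-x_b$ for every arc $\{a,b\}$. For $0\leq p\leq2n$, define the
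Laurent polynomial
\begin{equation}\label{eq:F}
F_{\sigma,p}(v)=\sum_{x\in X(\sigma)}q^{x_1+\dots+x_p}D_x(v).
\end{equation}
If $\{a,b\}$ is an arc with $a<b$, then the interval $[a,b]$ is a union
of arcs, so $x_a+\dots+x_b=0$ on $X(\sigma)$. Therefore
\begin{equation}\label{eq:slide}
F_{\sigma,a-1}=F_{\sigma,b}.
\end{equation}

\begin{thm}\label{t:pos}
If $v$ is nonnegative, then each $F_{\sigma,p}(v)$ is a polynomial in
$q+q^{-1}$ with nonnegative coefficients.
\end{thm}

\begin{proof}
We use induction on $n$, and for fixed $n$ on the number of nonzero
minors. If $n=1$, the sum is $2v_1v_2$ or $(q+q^{-1})v_1v_2$. If $v$ is
degenerate, it is $0$. In all other cases take $i,\theta,v',\bar v$ from
Proposition~\ref{p:rec}. It suffices to find a noncrossing matching
$\bar\sigma$ and an index $\bar p$ such that
\begin{equation}\label{eq:step}
F_{\sigma,p}(v)=F_{\sigma,p}(v')+\theta\kappa\,F_{\bar\sigma,\bar p}(\bar v),
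\qquad \kappa\in\{1,\ 2,\ q+q^{-1}\},
\end{equation}
because the induction hypothesis applies to both $v'$ and $\bar v$.

To do so we sum \eqref{eq:rec}, with the weights in \eqref{eq:F}. Let
$\bar p=|[p]\ssm\{i,i+1\}|$. When $x_i=-x_{i+1}$, the exponent
$x_1+\dots+x_p$ equals $\bar x_1+\dots+\bar x_{\bar p}$, except that it
has the extra term $x_i$ if $p=i$. There are two cases.

Suppose that $\{i,i+1\}$ is an arc, and let $\bar\sigma$ consist of the
other arcs. Each $\bar x\in X(\bar\sigma)$ comes from two vectors
$x\in X(\sigma)$, one for each value of $x_i$. So \eqref{eq:step} holds
with $\kappa=q+q^{-1}$ if $p=i$, and with $\kappa=2$ otherwise.

Suppose instead that $\{a,i\}$ and $\{i+1,b\}$ are distinct arcs. They do
not cross, so $a<i$ or $b>i+1$. If $p=i$, then \eqref{eq:slide} lets us
replace $p$ by $a-1$ or by $b$, respectively. We may therefore assume
from the start that $p\neq i$. Form $\bar\sigma$ by replacing the two
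arcs with $\{a,b\}$. Any other arc encloses all or none of $a,i,i+1,b$,
so $\bar\sigma$ is noncrossing. The equations $x_a=-x_i=x_{i+1}=-x_b$
show that each $\bar x\in X(\bar\sigma)$ comes from exactly one
$x\in X(\sigma)$ with $x_i=-x_{i+1}$, and that no other $\bar x$ arises.
So \eqref{eq:step} holds with $\kappa=1$.
\end{proof}

For example, let $v$ be the configuration of a $2\times2$ matrix $A$ whose
minors are all positive, and take $\sigma=\{\{1,4\},\{2,3\}\}$ and $p=2$.
The first step has $i=2$ and $\theta=\det(A)/a_{1,1}$. The second has
$i=1$, and leaves a degenerate configuration. The two steps contribute
the two terms of
\[
F_{\sigma,2}(v)=\det(A)\,(q+q^{-1})^2+2a_{1,2}a_{2,1}.
\]

\section{Main results}\label{s:main}

We begin with products of two minors. For an $n\times n$ matrix $A$, put
\[
E_k(A)=\sum_{|I|=k}\det(A_{I,I})\det(A_{I^c,I^c}).
\]

\begin{thm}\label{t:two}
If $A$ is TNN and $0\leq 2k<n$, then
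$(k+1)E_{k+1}(A)\geq(n-k)E_k(A)$.
\end{thm}

\begin{proof}
Let $v$ be the configuration of $A$, and let $\sigma$ have the arcs
$\{j,2n+1-j\}$ for $j\in[n]$. A vector $x\in X(\sigma)$ is specified by
an arbitrary set $I=\{j\in[n]\mid x_j=1\}$, and by \eqref{eq:dict} we have
$D_x(v)=\det(A_{I,I})\det(A_{I^c,I^c})$. Thus Theorem~\ref{t:pos} with
$p=n$ gives numbers $\gamma_d\geq0$ such that
\begin{equation}\label{eq:gamma}
\sum_{k=0}^nE_k(A)\,q^{2k-n}
=\sum_{d=0}^{\lfloor n/2\rfloor}\gamma_d\,(q+q^{-1})^{n-2d}.
\end{equation}
No other power of $q+q^{-1}$ can occur, since there is no cancellation on
the right. Hence $E_k(A)=\sum_d\gamma_d\binom{n-2d}{k-d}$, where a
binomial coefficient is $0$ outside its usual range. From
$(k+1-d)\binom{n-2d}{k+1-d}=(n-k-d)\binom{n-2d}{k-d}$ we obtain
\[
(k+1)E_{k+1}(A)-(n-k)E_k(A)
=\sum_d d\,\gamma_d\left[\binom{n-2d}{k+1-d}-\binom{n-2d}{k-d}\right].
\]
Each bracket is nonnegative, because $2(k-d)<n-2d$ and binomial
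coefficients increase up to the middle of their row.
\end{proof}

The general case follows by moving one unit at a time between parts.

\begin{thm}[Skandera--Soskin \cite{SS}]\label{t:main}
Let $\lambda,\mu$ be partitions of $n$ with $\lambda\preceq\mu$. Then
$\Pi_\lambda(A)\geq\Pi_\mu(A)$ for every $n\times n$ TNN matrix $A$.
\end{thm}

\begin{proof}
Let $\nu$ be a sequence of nonnegative integers with sum $n$ and with
$\nu_i>\nu_j$. Form $\nu'$ by decreasing $\nu_i$ by $1$ and increasing
$\nu_j$ by $1$. We claim that $\Pi_{\nu'}(A)\geq\Pi_\nu(A)$. In
\eqref{eq:Pi}, fix all blocks other than the $i$th and $j$th. The unused
indices determine a principal submatrix $B$, which is TNN of order
$m=\nu_i+\nu_j$. Put $k=\nu_j$, so that $2k<m$. Up to a common
nonnegative factor, the contributions to $\Pi_{\nu'}(A)$ and $\Pi_\nu(A)$
are $(k+1)E_{k+1}(B)$ and $(m-k)E_k(B)$. The claim now follows from
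Theorem~\ref{t:two}.

Start with $\nu=\mu$. While $\nu\neq\lambda$, let $i$ be the first index
with $\nu_i>\lambda_i$, and $j$ the first with $\nu_j<\lambda_j$. The
partial sums of $\nu$ are at least those of $\lambda$, so $i<j$ and
$\nu_i>\lambda_i\geq\lambda_j>\nu_j$. Passing to $\nu'$ preserves the
condition on partial sums, decreases $\sum_h|\nu_h-\lambda_h|$, and does
not decrease $\Pi_\nu(A)$. After finitely many steps we reach $\lambda$.
\end{proof}

For Hermitian positive semidefinite matrices, the polynomial
$\sum_kE_k(A)t^k$ has only real zeros unless it vanishes \cite{BB}.
This is stronger than the expansion \eqref{eq:gamma}, and we do not know
whether it carries over.

\begin{prob}
Decide whether $\sum_kE_k(A)t^k$ has only real zeros for every
nonsingular TNN matrix $A$.
\end{prob}

\end{document}
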